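\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cl}{\langle\pi\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\infl}{infl}
\DeclareMathOperator{\im}{im}

\title{The higher Grassmann invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D10; 19J10; 19D55}
\keywords{Algebraic K-theory, pseudoisotopy, transgression, image of $J$, cyclotomic trace}

\begin{document}

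\begin{abstract}
Igusa's generalized Grassmann invariant is the first transgression in the comparison of Waldhausen's $A(B\pi)$ with $K(\ZZ[\pi])$. For every group $\pi$ and every $n\ge1$ we construct a natural homomorphism $\chi_n:K_{n+2}(\ZZ[\pi])\to H_0(\pi;\pi_n^s[\pi])$ and prove that it gives the $n$-th transgression. Its values lie in the image of the complex $J$-homomorphism and are supported on conjugacy classes which are periodic under a power map. Everything else in $H_0(\pi;\pi_n^s[\pi])$, apart from a contribution of the identity element, survives in pseudoisotopy. We also show that the Hatcher--Wagoner sequence does not split for $\pi=\ZZ/7$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper has two aims. The first is to construct the higher Grassmann invariants which Igusa asks for at the end of \cite{I1}. These are formulas for the transgressions from $K_{n+2}(\ZZ[\pi])$ to $H_0(\pi;\pi_n^s[\pi])$ in the spectral sequence for $A(B\pi)$. We obtain them for all groups and in all degrees. The second is to show that the Hatcher--Wagoner sequence for pseudoisotopies does not split in general. Igusa pointed out that the splitting argument of \cite{HW} breaks down \cite[Remark 7.3]{I1}; we show that the conclusion is false.

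Let $\cl$ be the set of conjugacy classes of $\pi$, so that $H_0(\pi;B[\pi])=B\cl$ for an abelian group $B$. Let $J_n\subset\pi_n^s$ be the image of the \emph{complex} $J$-homomorphism. It has order $2,24,1,120,2,504$ for $n=1,3,5,7,9,11$, and it is zero for even $n$. We define
\[
\chi_n:K_{n+2}(\ZZ[\pi])\to J_n\cl\subset H_0(\pi;\pi_n^s[\pi])
\]
one prime $p$ at a time. Up to a universal sign, the coefficient of $[g]$ is the composition
\[
K_{n+2}(\ZZ[\pi])\to TP_{n+2}(\ZZ[\pi])\xrightarrow{[g]}TP_{n+2}(\ZZ)\xrightarrow{\delta}TC_{n+1}(\ZZ)\xrightarrow{\kappa_n}J_n .
\]
The first map is the trace, the second is projection to the component of $g$, and $\delta$ is the boundary map in the sequence defining $TC$. For $n>1$ the map $\kappa_n$ comes from Clausen's $p$-adic $J$-homomorphism.

Our main result, Theorem \ref{thm:main}, says that \emph{if $x\in K_{n+2}(\ZZ[\pi])$ transgresses to $a\in H_0(\pi;\pi_n^s[\pi])$ then $a=\chi_n(x)$}. Thus the transgression has no indeterminacy, it extends naturally to the whole $K$-group, and it takes values in $J_n\cl$. Moreover the $p$-primary part of $\chi_n(x)$ is invariant under $[g]\mapsto[g^p]$. Section \ref{sec:onto} shows that these restrictions are sharp.

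For the stable pseudoisotopy space $\cP(M)$ of any compact connected smooth manifold with fundamental group $\pi$, this controls the kernel of the higher analogue
\[
Wh_1^+(\pi;\pi_n^s)\to\pi_{n-1}\cP(M)
\]
of the second Hatcher--Wagoner obstruction (Theorem \ref{thm:pseudo}). In particular this map is always injective when $n$ is even or $n\equiv5\pmod 8$. Finally, for $\pi=\ZZ/7$ and $\pi_2M=0$, the surjection $\pi_0\cP(M)\to Wh_2(\pi)$ has no section (Theorem \ref{thm:nonsplit}).

The transgression for $n=1$ is Igusa's invariant \cite{I1}, \cite{I2}; see \cite{I3} for the case $\pi_2M\ne0$. For the trivial group the closest results are those of Waldhausen \cite{W2}, B\"okstedt--Waldhausen \cite{BW}, Rognes \cite{R1}, \cite{R2} and Blumberg--Mandell \cite{BM}. For $\pi=\ZZ$ there are low degree calculations in \cite{GKM}, \cite{He}. Our main tool is a spherical form of the Oliver--Taylor logarithm \cite{O}, which comes from \cite{BHM}. We express it by power operations, following the ideas of \cite{Se} and \cite{LM}, and then analyze these operations in Burnside rings.

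Our formula uses traces, not pictures. We do not determine which elements of $K_{n+2}(\ZZ[\pi])$ are transgressive, nor the exact image of $\chi_n$ for every group.

\section{The transgression}

Let $\Sph[\pi]$ be the spherical group ring, so that $A(B\pi)=K(\Sph[\pi])$. Let $F$ be the homotopy fiber of the linearization map $A(B\pi)\to K(\ZZ[\pi])$, with boundary map $\partial:K_{n+2}(\ZZ[\pi])\to\pi_{n+1}F$. For $n\ge1$, an element $a\in\pi_n^s[\pi]$ gives a unit $1+a\in\pi_nGL_1(\Sph[\pi])$ whose image in $GL_1(\ZZ[\pi])$ is canonically trivial. The resulting element of $\pi_{n+1}F$ does not change when $a$ is conjugated. This defines homomorphisms
\[
\widetilde\theta_n:\pi_n^s\cl\to\pi_{n+1}F,\qquad \theta_n:\pi_n^s\cl\xrightarrow{\widetilde\theta_n}\pi_{n+1}F\to A_{n+1}(B\pi).
\]

\begin{defn}
An element $x\in K_{n+2}(\ZZ[\pi])$ \emph{transgresses to} $a\in\pi_n^s\cl$ if $\partial x=\widetilde\theta_n(a)$.
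\end{defn}

The fiber of $A(B\pi)\to K(\tau_{<n}\Sph[\pi])$ is $n$-connected, and its $\pi_{n+1}$ is $\pi_n^s\cl$ \cite{W1}. So $x$ transgresses to $a$ exactly when $x$ has a lift to $K_{n+2}(\tau_{<n}\Sph[\pi])$ with boundary $a$. This is the longest differential in the spectral sequence of the Postnikov tower. A priori it is only a relation, and its set of values is $\ker\theta_n$. For $n=1$ the map $\widetilde\theta_1$ is an isomorphism and the transgression is $\partial$.

Until the end of Section \ref{sec:main} we fix a prime $p$. The symbols $\pi_n^s$ and $J_n$ denote $p$-primary parts, $\ZZ_p$ is the ring of $p$-adic integers, and the targets of all trace maps are $p$-completed.

Let $\Sph_K$ be the $K(1)$-local sphere and $e:\Sph\to\Sph_K$ its unit. As an $E_\infty$-ring, $\Sph_K$ is the equalizer of the identity and an Adams operation on $KO_p$. Let $b:\pi_{n+1}KO_p\to\pi_n\Sph_K$ be the boundary map. Let $Q$ be the $p$-primary factor of $\Omega_0^\infty\Sph$. We use three known facts about the image of $J$.
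\begin{enumerate}
\item[(J1)] For $n\ge2$ we have $\eta J_n=0$, and $e$ maps $J_n$ isomorphically onto the subgroup of $\pi_n\Sph_K$ killed by $\eta$. This subgroup lies in the image of $b$. This is read off from \cite{Ad}, \cite{Bo}, since the image of $\pi_*KU\to\pi_*KO$ is the kernel of $\eta$.
\item[(J2)] The space $Q$ has a $K(1)$-acyclic retract $\mathrm{Cok}\,J$ whose $n$-th homotopy group is the kernel of $e$ on $\pi_n^s$ \cite{MM}, \cite{HSn}.
\item[(J3)] The composition $\pi_{n+1}BO\to\pi_{n+1}BGL_1(\Sph)\to A_{n+1}(*)$ lands in the image of the unit map $\pi_{n+1}^s\to A_{n+1}(*)$ \cite{W2}.
\end{enumerate}

Let $\TT$ be the circle group. For a bounded below cyclotomic spectrum $Y$ there are cofiber sequences \cite{NS}
\[
TC(Y)\to Y^{h\TT}\xrightarrow{\can-\varphi}Y^{t\TT}\xrightarrow{\delta}\Sigma TC(Y),\qquad
\Sigma Y_{h\TT}\xrightarrow{N}Y^{h\TT}\xrightarrow{\can}Y^{t\TT}.
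\]
An equivariant lift $Y\to Y^{hC_p}$ of the Frobenius gives a self-map $\psi$ of $Y^{h\TT}$ with $\varphi=\can\circ\psi$. Hence it gives a natural map
\[
\ell:TC(Y)\to\Sigma Y_{h\TT}\qquad\text{with}\qquad N\ell=1-\psi .
\]

By a \emph{pair} we mean a connective spectrum $E$ with a self-map $\Phi$. We regard a pair as a cyclotomic spectrum with trivial action and Frobenius lift $E\xrightarrow{\Phi}E\to E^{hC_p}$. Put $T_Y(E)=TC(Y\otimes E)$, which is exact in both variables. We use three values of $Y$, namely the terms of the cofiber sequence
\[
I\to\Sph\xrightarrow{\lin}X=THH(\ZZ).
\]
There are two natural maps
\[
\tr:T_\Sph(E)\to E,\qquad L:T_\Sph(E)\xrightarrow{\ell}\Sigma E_{h\TT}\to\Sigma E .
\]
The first is the forgetful map. In the second we collapse $B\TT$ to a point. For $E=\Sph$ and $\Phi=1$ we have $TC(\Sph)=\Sph\vee\Sigma\CP^\infty_{-1}$ \cite{BHM}. Here $\tr$ is projection to the first summand. The map $L$ vanishes on that summand, and on the second it is the suspension of $\CP^\infty_{-1}\to\Sigma^\infty_+\CP^\infty\to\Sph$.

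The spectrum $THH(\Sph[\pi])$ is the suspension spectrum of the free loop space of $B\pi$, and $THH(\ZZ[\pi])=X\otimes THH(\Sph[\pi])$. Collapsing each component of the free loop space gives a cyclotomic map to the pair $\Sph\cl$ with $\Phi[g]=[g^p]$. So the cyclotomic trace gives a map of cofiber sequences
\begin{equation}\label{eq:trace}
\big(F\to A(B\pi)\to K(\ZZ[\pi])\big)\longrightarrow\big(T_I(\Sph\cl)\to T_\Sph(\Sph\cl)\to T_X(\Sph\cl)\big).
\end{equation}
We use the same letter for an element and its image under this map.

\section{The trace of a unit}

Here we calculate $L\theta_n$ and $\tr\theta_n$. The universal case is a unit of $\Sph[z]$.

The weight $k\ge1$ part of $THH(\Sph[z])$ is $Y_k=\Sigma^\infty_+\TT/C_k$, and the Frobenius lift multiplies weights by $p$. In weights $\le m$ nothing changes if we replace $\Sph[z]$ by $\Sph[z]/z^{m+1}$. We have
\[
(Y_k)_{h\TT}=\Sph_{hC_k},\qquad Y_k^{h\TT}=\Sigma\,\Sph^{hC_k}.
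\]
Under these identifications $N$ is the suspension of the norm map of $C_k$, and $\psi$ is inflation along $C_{pk}\to C_k$. The norm $\Sph_{hC_k}\to\Sph^{hC_k}$ is split injective after $p$-completion, by the Segal conjecture \cite{Ca}.

For $y\in\Omega^\infty\Sph$, the element $1-yz$ is a unit of $\Sph[z]/z^{m+1}$. Take its trace and project to weight $k\le m$. This gives pointed maps of spaces
\[
d_k:\Omega^\infty\Sph\to\Omega^\infty\Sph^{hC_k},\qquad \ell_k:\Omega^\infty\Sph\to\Omega^\infty\Sph_{hC_k},\qquad N\ell_k=d_k-\infl d_{k/p},
\]
where the last term is omitted if $p\nmid k$. Let $P_k(y)=y^{\otimes k}\in\Omega^\infty\Sph^{hC_k}$ be the cyclic power operation.

\begin{lem}\label{lem:dk}
We have $d_k=-P_k$, with $\TT$ oriented so that $z^{k-1}dz$ is the fundamental class of $\TT/C_k$.
\end{lem}

\begin{proof}
For a connective spectrum $V$, let $R(V)=\bigoplus_{i\le m}V^{\otimes i}$ be the truncated tensor algebra. The weight $k$ part of $THH(R(V))^{h\TT}$ is naturally $\Sigma(V^{\otimes k})^{hC_k}$. So the trace of the unit $1-y$ defines a natural transformation $\Omega^\infty V\to\Omega^\infty(V^{\otimes k})^{hC_k}$. By the Yoneda lemma it is determined by its value $c_k=d_k(1)\in\pi_0\Sph^{hC_k}$ at the identity of $\Sph$. Hence $d_k=c_kP_k$.

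Since $d\log(1-z)=-\sum z^{k-1}dz$, the underlying degree of $c_k$ is $-1$. If $p\nmid k$ this says $c_k=-1$. If $p\mid k$, then $N\ell_k(1)=c_k-\infl c_{k/p}$ has degree $0$. But $\ell_k(1)\in\pi_0\Sph_{hC_k}=\ZZ_p$, and $N$ multiplies degrees by $k$. So $\ell_k(1)=0$, and $c_k=-1$ by induction.
\end{proof}

\begin{defn}
Let $\epsilon:\Sph_{hC_k}\to\Sph$ be the collapse map. The \emph{necklace operations} are the maps $\vartheta_r=-\epsilon\ell_{p^r}$. Thus $\vartheta_0$ is the identity, and for $r\ge1$
\begin{equation}\label{eq:neck}
\vartheta_r=\epsilon N^{-1}(P_{p^r}-\infl P_{p^{r-1}}).
\end{equation}
They restrict to pointed self-maps of $Q$, and so induce endomorphisms of $\pi_n^s$.
\end{defn}

Let $U$ be the pair $\bigvee_{k\ge1}\Sph z^k$ with $\Phi z^k=z^{pk}$. For $\alpha\in\pi_n^s$, $n\geq 1$, the unit $1+\alpha z$ of $\Sph[z]$ defines a class
\[
t(\alpha)\in\pi_{n+1}T_I(U).
\]
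There is no weight $0$ component because the unit is trivial at $z=0$. The substitution $z^k\mapsto[g^k]$ sends $t(\alpha)$ to $\widetilde\theta_n(\alpha[g])$.

\begin{prop}\label{prop:unit}
On $\pi_n^s$ we have $\vartheta_r=0$ for large $r$. The image of $t(\alpha)$ in $\pi_{n+1}T_\Sph(U)$ satisfies
\[
L\,t(\alpha)=\sum_{r\ge0}\vartheta_r(\alpha)z^{p^r},\qquad
\tr t(\alpha)=\begin{cases}\eta\alpha\,z&n\ge2,\\ \eta\alpha\,(z+z^2)&n=1.\end{cases}
\]
\end{prop}

\begin{proof}
Pointed maps are additive on $\pi_n$. So by Lemma \ref{lem:dk} the weight $k$ trace of $1+\alpha z$ is $P_k(\alpha)$, and the coefficient of $z^{p^r}$ in $Lt(\alpha)$ is $\vartheta_r(\alpha)$.

Suppose $k=jp^r$ with $j>1$ prime to $p$. The class $P_k(\alpha)$ is detected by its restriction to $C_{p^r}$, which is $P_{p^r}(\alpha)^j$. This product is zero because the reduced diagonal of $S^n$ is null. Hence $\ell_k(\alpha)=0$. This proves the first formula. The sum is finite because $Lt(\alpha)$ lies in $\pi_nU=\bigoplus_k\pi_n^s$, and $\pi_n^s$ is a finite group, so $\vartheta_r=0$ for large $r$.

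The map $Y_k^{h\TT}\to Y_k\to\Sph$ is restriction to the circle $\TT/C_k\to BC_k$, followed by integration over this circle with its Lie framing. For $k=1$ it gives $\eta\alpha$. In general $P_k(\alpha)$ factors through the equivariant diagonal $S^n\to(S^n)^{\wedge k}$, and over a circle this diagonal is null if $nk>n+1$.

This leaves only $n=1$, $k=2$, $p=2$, where we get $\tr t(\eta)=\eta^2(z+cz^2)$ for some $c\in\ZZ/2$. Set $z=1$. By (J3), the class $\theta_1(\eta)\in A_2(*)$ comes from $\pi_2^s$. It dies in $K_2(\ZZ)$, into which $\pi_2^s$ injects, so it is zero. Therefore $c=1$.
\end{proof}

For the trivial group the formula for $\tr$ is the theorem of \cite{BW}. For any group we get
\begin{equation}\label{eq:units}
L\theta_n(a)=\Lambda a,\quad \Lambda=\sum_{r\ge0}\vartheta_r\Phi^r;\qquad
\tr\theta_n(a)=\begin{cases}\eta a&n\ge2,\\ \eta(1+\Phi)a&n=1.\end{cases}
\end{equation}

\section{The necklace operations on $\pi_n^s$}

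We study $\vartheta_r$ first after $K(1)$-localization and then on $\ker e$.

If $R$ is a $K(1)$-local $E_\infty$-ring and $H$ is a finite group, the norm $L_{K(1)}R_{hH}\to R^{hH}$ is an equivalence \cite{HS}. So we have an integration map $\int_{BH}=\epsilon N^{-1}:R^{hH}\to R$, and \eqref{eq:neck} defines pointed self-maps $\vartheta_r$ of $\Omega^\infty R$. These are natural in $R$ and commute with $e$.

\begin{lem}\label{lem:KO}
Let $n\ge3$ be odd. Put $s_{-1}=0$, $s_0=1$, and $s_r=(p-1)p^{r(n+1)/2-1}$ for $r\ge1$. Then $\vartheta_r$ acts on $e(J_n)$ as multiplication by $s_r-s_{r-1}$.
\end{lem}

\begin{proof}
By naturality $\vartheta_r$ commutes with the boundary map $b$ of the equalizer. By (J1) it suffices to compute on $\pi_mKO_p$, where $m=n+1$. In $K$-theory, integration over $BC_k$ takes a representation to its invariants.

Let $k=p^r>1$. Suppose $4\mid m$, so that we may complexify. For $x\in\pi_mKU_p$, the character of $P_k(x)$ at an element of order $j$ is $(\psi^jx)^{k/j}$ \cite{At}. This is $k^{m/2}x$ if $j=k$ and zero otherwise. Averaging gives $\int P_k(x)=s_rx$, and inflation does not change the invariants.

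The only other nonzero case is $p=2$, $m=8i+2$ with $i\ge1$. Write $x=\beta x'$, where $\beta$ generates $\pi_8KO$. The same character formula gives
\[
P_k(\beta)=\big(k^4-\tfrac12k^4\,\mathbb R[C_k/C_{k/2}]\big)\beta .
\]
So $P_k(x)=P_k(\beta)P_k(x')$ is divisible by $2$. Its integral, and that of its inflation, vanish in $\pi_mKO=\ZZ/2$. Since $\int\infl x=x$ and $s_r$ is even for $r\ge1$, the formula holds here too.
\end{proof}

Now let $\Gamma$ be a finite $p$-group. By the Segal conjecture, $[B\Gamma,Q]$ is $\ZZ_p$ tensored with the augmentation ideal of the Burnside ring of $\Gamma$. Its elements are determined by the \emph{marks} $\phi_H$, $H\le\Gamma$, which count $H$-fixed points. For $C=C_{p^r}$, the group $[B\Gamma,\Omega^\infty\Sph_{hC}]$ is $\ZZ_p$ tensored with the Grothendieck group of finite $\Gamma\times C$-sets on which $C$ acts freely \cite{LMM}. In these terms $N$ is the inclusion, $\epsilon$ is passage to $C$-orbits, and $P_{p^r}$ sends a $\Gamma$-set $D$ to $D^C$. Thus $\vartheta_r(D)$ is the set of aperiodic necklaces of length $p^r$ with beads in $D$.

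\begin{lem}\label{lem:marks}
Let $y\in[B\Gamma,Q]$ and $H\le\Gamma$. Suppose $\phi_K(y)=0$ for all proper subgroups $K$ of $H$. Put $t=\phi_H(y)$ and $p^d=|\mathrm{Hom}(H,C_p)|$. Then for $r\ge1$
\[
\phi_H(\vartheta_ry)=p^{-r}t^{p^r}-p^{d-r}t^{p^{r-1}} .
\]
\end{lem}

\begin{proof}
For a $\Gamma\times C$-set which is free over $C$, the number of $H$-fixed $C$-orbits is $|C|^{-1}$ times the sum, over all $\rho:H\to C$, of the number of points fixed by the graph of $\rho$. Write $\bar\rho$ for the composition of $\rho$ with $C\to C/C_p$. When $y$ is a $\Gamma$-set we obtain
\[
\phi_H(\vartheta_ry)=p^{-r}\sum_{\rho:H\to C}\Big(\phi_{\ker\rho}(y)^{p^r/|\im\rho|}-\phi_{\ker\bar\rho}(y)^{p^{r-1}/|\im\bar\rho|}\Big).
\]
By the Cartan formula both sides are polynomial in $y$, and they are continuous on $[B\Gamma,Q]$. So the equation holds for our $y$ as well. The first term survives only for $\rho=1$, and the second only for the $p^d$ homomorphisms with $\bar\rho=1$.
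\end{proof}

Let $Z(\Gamma)$ be the kernel of $e:[B\Gamma,Q]\to\Sph_K^0(B\Gamma)$. It is compact and stable under every $\vartheta_r$.

\begin{lem}\label{lem:contract}
If $y\in Z(\Gamma)$ in Lemma \ref{lem:marks}, then $\phi_H(\vartheta_ry)\in pt\,\ZZ_p$ for all $r\ge1$.
\end{lem}

\begin{proof}
The image of $y$ in $KU_p^0(B\Gamma)$ is zero, so its marks at cyclic subgroups vanish. Thus we may assume that $H$ is not cyclic, so that $d\ge2$. Also $t\equiv\phi_1(y)=0\pmod p$.

We claim that $4\mid t$ if $p=2$. Write $t=2m$. By M\"obius inversion the restriction of $y$ to $H$ is
\[
\sum_Kc_K[H/K],\qquad c_K=t\,\mu(K,H)/|H:K| .
\]
Only subgroups containing the Frattini subgroup occur. For such a subgroup of index $2^k$ we have $c_K=(-1)^k2^{1-k+k(k-1)/2}m$.

Recall that $\pi_0\Sph_K=\ZZ_2\oplus(\ZZ/2)\varepsilon$. Carmeli and Yuan \cite{CY} prove that $\int_{BK}1=1+(\log_2|K|)\varepsilon$ for every finite $2$-group $K$. Since $\int_{BH}[H/K]=\int_{BK}1$, the equation $\int_{BH}e(y)=0$ gives
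\[
\sum_Kc_K=0,\qquad\sum_Kc_K\log_2|H:K|\equiv0\pmod2 .
\]
In the second sum the terms with $k\ne1$ are even. The terms with $k=1$ add up to $-(2^d-1)m$. So $m$ is even, as claimed.

Now divide the formula of Lemma \ref{lem:marks} by $t$ (if $t=0$ there is nothing to prove). The first term has valuation at least $p^r-1-r\ge1$ for odd $p$, and at least $2(2^r-1)-r\ge1$ for $p=2$. The second has valuation at least $2-r+2^{r-1}-1\ge1$.
\end{proof}

\begin{prop}\label{prop:nil}
The operations $\vartheta_r$, $r\ge1$, act jointly nilpotently on $\ker(e:\pi_n^s\to\pi_n\Sph_K)$. Hence $\Lambda$ is bijective on $(\ker e)\otimes B$ for any abelian group $B$ with an endomorphism $\Phi$.
\end{prop}

\begin{proof}
Choose $R\geq1$ so that $\vartheta_r=0$ on $\pi_n^s$ for $r>R$. For a finite $p$-group $\Gamma$ put
\[
Z_0=Z(\Gamma),\qquad Z_{i+1}=\bigcup_{1\le r\le R}\vartheta_r(Z_i).
\]
These are decreasing compact sets. By compactness their intersection $Z_\infty$ is the union of the sets $\vartheta_r(Z_\infty)$.

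We show by induction on $|H|$ that $\phi_H$ vanishes on $Z_\infty$. Choose an element of $Z_\infty$ at which $|\phi_H|_p$ is maximal and write it as $\vartheta_r(y)$ with $y\in Z_\infty$. By induction Lemma \ref{lem:contract} applies to $y$, so the maximum is zero. Thus $Z_\infty=\{0\}$, and every neighborhood of $0$ contains some $Z_i$.

Let $\alpha:S^n\to Q$ represent an element of $\ker e$. Pull back the acyclic map $B\Sigma_\infty\to\Omega_0^\infty\Sph$ of the Barratt--Priddy--Quillen theorem along $\alpha$. The result is a space stably equivalent to $S^n$. Choose a finite subcomplex over which the stable equivalence has a section. It maps to some $B\Sigma_k$. Let $W$ be its covering space determined by a Sylow $p$-subgroup $\Gamma\le\Sigma_k$. The degree of the covering is prime to $p$, so $f:W\to S^n$ induces an injection $f^*:\pi_nQ\to[W,Q]$.

Let $y$ be the composition $B\Gamma\to Q\to\mathrm{Cok}\,J\to Q$. By (J2) we have $y\in Z(\Gamma)$ and $y|_W=f^*\alpha$. For every word $w$ in $\vartheta_1,\dots,\vartheta_R$ it follows that $f^*w(\alpha)=w(y)|_W$. Since $[W,Q]$ is finite, the right side is zero for all sufficiently long words. So $w(\alpha)=0$ for such words.

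The operations commute with $\Phi$, so $\Lambda-1$ is nilpotent on $(\ker e)\otimes B$.
\end{proof}

\section{$\ker\theta_n\subset J_n\cl$}

\begin{lem}\label{lem:Jdies}
For the trivial group, $\theta_n(J_n)=0$. Also $\sum_r\vartheta_r=0$ on $J_n$.
\end{lem}

\begin{proof}
For $n=1$ we showed that $\theta_1=0$ in the proof of Proposition \ref{prop:unit}. Let $n\ge2$ and $\alpha\in J_n$. By (J3), $\theta_n(\alpha)$ lies in the image of the unit map, which is split by $\tr$. But $\tr\theta_n(\alpha)=\eta\alpha=0$. The second assertion follows by applying $L$.
\end{proof}

\begin{thm}\label{thm:kernel}
Let $E$ be the pair $\Sph\cl$ or its quotient by the summand of $[1]$. Let $a\in\pi_nE$ with $n\ge1$. If $\theta_n(a)=0$ in $\pi_{n+1}T_\Sph(E)$, then $a$ has coefficients in $J_n$ and $\Phi a=a$.
\end{thm}

\begin{proof}
For $n=1$ we have $J_1=\pi_1^s$, and the formula for $\tr$ in \eqref{eq:units} gives $\Phi a=a$.

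Let $n\ge2$. Then $\eta a=0$ and $\Lambda a=0$ by \eqref{eq:units}. By (J1) there is a unique $a'$ with coefficients in $J_n$ such that $e(a')=e(a)$. If $n$ is even, $a'=0$. If $n$ is odd, Lemma \ref{lem:KO} gives
\[
0=e(\Lambda a)=\Big(\sum_{r\ge0}s_r\Phi^r\Big)(1-\Phi)e(a').
\]
The first factor is congruent to $1$ modulo $p$ and so is invertible. In either case $\Phi a'=a'$.

It follows that $\Lambda a'=\sum_r\vartheta_r(a')$, which is zero by Lemma \ref{lem:Jdies}. So $\Lambda(a-a')=0$. As $a-a'$ has coefficients in $\ker e$, Proposition \ref{prop:nil} gives $a=a'$.
\end{proof}

If $\Phi a=a$, then $\Phi$ permutes the finite support of $a$. Hence $a$ is a combination of the sums
\[
[g]+[g^p]+\dots+[g^{p^{k-1}}],
\]
where $k\ge1$ is minimal such that $g^{p^k}$ is conjugate to $g$. We call such classes $[g]$ \emph{$p$-periodic}.

\section{The higher Grassmann invariants}\label{sec:main}

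We first need a map out of $TC(\ZZ)$. Recall that $K(\ZZ_p)^\wedge_p$ is the connective cover of $TC(\ZZ)$ \cite{HM}. The groups $TC_i(\ZZ)$ are finitely generated over $\ZZ_p$ and finite for even $i>0$, and for $p=2$ the group $TC_2(\ZZ)=\ZZ/2$ is generated by $\eta^2=\{-1,-1\}$; see \cite[Ch.~VI]{We}.

Clausen \cite{Cl} constructs a map from $K(\ZZ_p)$ to the Picard spectrum of the $p$-complete sphere. On $\pi_1=\ZZ_p^\times$ it is the identity, up to inversion. Rezk's logarithm \cite{Re} identifies the $K(1)$-localization of this Picard spectrum with $\Sigma\Sph_K$. Together these give a map
\[
q:TC(\ZZ)\to L_{K(1)}K(\ZZ_p)\to\Sigma\Sph_K,
\]
which on $\pi_1$, modulo torsion, is $u\mapsto\pm\frac1p\log u^{p-1}$.

\begin{lem}\label{lem:q}
\begin{enumerate}
\item[a)] There are $c\in\ZZ_p^\times$ and $c'\in\pi_{-1}\Sph_K$ such that $q\circ\lin=c\,eL+c'\tr$ as maps $TC(\Sph)\to\Sigma\Sph_K$.
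\item[b)] For odd $n\ge3$ we have $q(TC_{n+1}(\ZZ))\subset e(J_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
a) The restriction of $q\circ\lin$ to the summand $\Sph$ defines $c'$. The restriction to $\Sigma\CP^\infty_{-1}$ is an element of $\Sph_K^0(\CP^\infty_{-1})$, and we compute this group.

The cells of $\CP^\infty_{-1}$ in dimensions $4i-2$ and $4i$ form a cone on $\eta$. So its $KO_p$-cohomology is even and embeds in its $KU_p$-cohomology. Hence $\Sph_K^0(\CP^\infty_{-1})$ embeds in the part of $KU_p^0(\CP^\infty_{-1})$ whose Chern character is concentrated in degree $0$. This part is free of rank one on $eL$. So the restriction is $c\,eL$ for some $c\in\ZZ_p$.

To see that $c$ is a unit, consider $\pi_1$ modulo torsion. The map $\lin$ is an isomorphism on $\pi_1$, so the image of $q\circ\lin$ is $\frac1p\log\ZZ_p^\times=2\ZZ_p$. The image of $L$ is the kernel of the transfer $\pi_0\Sigma^\infty_+\CP^\infty\to\pi_1^s$. The transfer is multiplication by $\eta$, so this is also $2\ZZ_p$.

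b) We have $L_{K(1)}K(\ZZ_p)=L_{K(1)}K(\QQ_p)$. The descent spectral sequence $H^s(\QQ_p;\ZZ_p(t))\Rightarrow\pi_{2t-s}$ of \cite{T} is concentrated in $s\le2$, and a class of positive even degree has filtration $2$. Multiplication by $\eta$ raises filtration, so it kills such a class. Now use (J1).
\end{proof}

Let $E''=(\Sph\cl,\Phi)$ and $E'=(\Sph\cl,1)$. Let $E$ be $\Sph\cl\vee\Sph\cl$ with the self-map
\[
\Phi_E(v,w)=(v+w,\Phi w).
\]
This gives a cofiber sequence of pairs
\[
E'\xrightarrow{i}E\to E''\xrightarrow{\omega}\Sigma E'.
\]
Topological cyclic homology commutes with sums of connective cyclotomic spectra up to $p$-completion \cite{CMM}. So for odd $n$ the map $\omega$ induces
\[
\gamma:\pi_{n+2}T_X(E'')\to\pi_{n+1}T_X(E')=TC_{n+1}(\ZZ)\cl .
\]
On $X\otimes E$ the map $\can-\varphi$ is triangular with off-diagonal entry $-\varphi$. Therefore the coefficient of $[g]$ in $\gamma(x)$ is $\pm\delta\varphi(x_g)=\pm\delta\can(x_g)$, where $x_g\in\pi_{n+2}X^{h\TT}$ is the $[g]$-component of $x$. This is the formula in the Introduction.

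\begin{defn}
For $n=1$, $p=2$, let $\kappa_1$ be the isomorphism $TC_2(\ZZ)\cong J_1$. For odd $n\ge3$ let $u_n=\sum_{r\ge0}s_r\in\ZZ_p^\times$, with $s_r$ as in Lemma \ref{lem:KO}, and put
\[
\kappa_n=(cu_n)^{-1}e^{-1}q:TC_{n+1}(\ZZ)\to J_n .
\]
The $p$-primary part of the \emph{$n$-th Grassmann invariant} $\chi_n$ is
\[
K_{n+2}(\ZZ[\pi])\to\pi_{n+2}T_X(E'')\xrightarrow{\gamma}TC_{n+1}(\ZZ)\cl\xrightarrow{\kappa_n}J_n\cl .
\]
It is zero by definition when the $p$-primary part of $J_n$ is zero. The invariant $\chi_n$ is the sum of its $p$-primary parts.
\end{defn}

\begin{thm}\label{thm:main}
Let $\pi$ be any group and let $n\ge1$.
\begin{enumerate}
\item[a)] The homomorphism $\chi_n$ is natural in $\pi$. The $p$-primary part of each of its values is invariant under $[g]\mapsto[g^p]$.
\item[b)] If $x\in K_{n+2}(\ZZ[\pi])$ transgresses to $a\in H_0(\pi;\pi_n^s[\pi])$, then $a=\chi_n(x)$.
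\end{enumerate}
In particular $\widetilde\theta_n$ is injective, and $\chi_n$ vanishes on the image of $A_{n+2}(B\pi)$.
\end{thm}

\begin{proof}
We work at the prime $p$.

a) Naturality is clear from the construction. The spectrum of maps of pairs $E''\to E'$ is the fiber of $h\mapsto h\Phi-h$ on the spectrum of maps of underlying spectra. Up to sign, $\omega$ is the image of the identity under the connecting homomorphism, and $\Phi\omega$ is the image of $\Phi$. Since $\Phi-1$ has the form $h\Phi-h$, we get $\Phi\omega=\omega$. So $\Phi\gamma=\gamma$.

b) We have $\theta_n(a)=0$. By Theorem \ref{thm:kernel}, $a$ has coefficients in $J_n$ and $\Phi a=a$. This settles the case $J_n=0$, so assume that $J_n\neq0$. Then $n$ is odd.

The pair $U$ is free on the elements $z^j$ with $p\nmid j$. So for each $g$ the substitution $U\to E''$ lifts to the map
\[
U\to E,\qquad z^{jp^r}\mapsto\Phi_E^r(0,[g^j]).
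\]
Push the classes $t(\alpha)$ forward along these maps and add. This gives a lift $t\in\pi_{n+1}T_I(E)$ of $\widetilde\theta_n(a)=\partial x$. Let $\bar t$ be its image in $\pi_{n+1}T_\Sph(E)$. Since $\Phi_E^r(0,a)=(ra,a)$, Proposition \ref{prop:unit} and Lemma \ref{lem:Jdies} give
\begin{equation}\label{eq:tbar}
L\bar t=\Big(\sum_rr\,\vartheta_r(a),\,0\Big),\qquad
\tr\bar t=\begin{cases}0&n\ge3,\\(\eta a,0)&n=1.\end{cases}
\end{equation}

We claim that there is $y\in\pi_{n+1}T_\Sph(E')$ with
\begin{equation}\label{eq:y}
i(y)=\bar t,\qquad\lin(y)=-\gamma(x).
\end{equation}
Let $G$ be the fiber of $T_\Sph(E)\to T_X(E'')$. By exactness in both variables there are cofiber sequences
\[
T_\Sph(E')\to G\to T_I(E''),\qquad T_I(E)\to G\to T_X(E').
\]
Let $x'\in\pi_{n+1}G$ be the boundary of $x$. It maps to $\partial x$ in $T_I(E'')$, to $\gamma(x)$ in $T_X(E')$, and to $0$ in $T_\Sph(E)$. The image of $t$ in $\pi_{n+1}G$ maps to $\partial x$, to $0$, and to $\bar t$, respectively. So $t-x'$ lifts to an element $y\in\pi_{n+1}T_\Sph(E')$, and $y$ satisfies \eqref{eq:y}.

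The map $i$ is injective on the homotopy groups of the underlying spectra. So $Ly$ and $\tr y$ are the first coordinates in \eqref{eq:tbar}. Each coefficient of $y$ is an element of $TC_{n+1}(\Sph)$, and we treat the coefficients separately.

If $n=1$, then $\tr:TC_2(\Sph)\to\pi_2^s$ is an isomorphism because $\pi_1\CP^\infty_{-1}=0$ \cite{R1}. So $y=\eta a$. As $\eta^2$ generates $TC_2(\ZZ)$, we get $\kappa_1\gamma(x)=a$.

If $n\ge3$, then $\tr y=0$, and Lemma \ref{lem:KO} gives
\[
e(Ly)=\sum_{r\ge1}r(s_r-s_{r-1})\,e(a)=-u_n\,e(a).
\]
By Lemma \ref{lem:q} and \eqref{eq:y},
\[
q\gamma(x)=-q\lin(y)=-c\,e(Ly)=cu_n\,e(a).
\]
So $\kappa_n\gamma(x)=a$ in this case too.

The last two assertions are the cases $x=0$ and $a=0$ of b).
\end{proof}

\section{$\chi_n:K_{n+2}(\ZZ)\to J_n$ is surjective}\label{sec:onto}

From now on $\pi_n^s$ and $J_n$ denote the whole groups. For $n=1$ the next theorem is Igusa's detection of the exotic element of $K_3(\ZZ)$ \cite[\S6]{I1}.

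\begin{thm}
For every $n\geq 1$ the map $\chi_n$ induces a surjection from the cokernel of $A_{n+2}(*)\to K_{n+2}(\ZZ)$ onto $J_n$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:Jdies} each element of $J_n$ is a value of the transgression. Apply Theorem \ref{thm:main}.
\end{proof}

For finite groups the conclusion of Theorem \ref{thm:kernel} is the best that $TC$ can give.

\begin{prop}
If $\pi$ is finite, the kernel of $(\pi_n^s)_{(p)}\cl\to TC_{n+1}(\Sph[\pi])$ is exactly the group of $\Phi$-invariant elements of $(J_n)_{(p)}\cl$.
\end{prop}

\begin{proof}
One inclusion is Theorem \ref{thm:kernel}. For the other we may replace $\Sph[\pi]$ by $\Sph_p[\pi]$. An idempotent $f\in\ZZ_p[\pi]$ determines a projective $\Sph_p[\pi]$-module. Tensoring with this module sends $\theta_n(\alpha)\in A_{n+1}(*)$ to the class of the unit $1+\alpha f$. So $\alpha f$ lies in the kernel for $\alpha\in (J_n)_{(p)}$, by Lemma \ref{lem:Jdies}.

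By Nakayama's lemma it remains to show that idempotents span the $\Phi$-invariants of $\FF_p\cl=HH_0(\FF_p[\pi])$. Here $\Phi$ is induced by the $p$-th power map, so it is nilpotent on the image of the radical. The quotient by this image is a product of finite fields. Its invariants are spanned by the classes of the primitive idempotents, and these lift to $\ZZ_p[\pi]$.
\end{proof}

The higher invariants can be nonzero away from the identity.

\begin{prop}\label{prop:C2}
Let $\pi=\ZZ/2$ and let $p$ be odd. Then every element of $(J_n)_{(p)}\cl$ is a value of the transgression.
\end{prop}

\begin{proof}
We may assume $n=2k-1$ with $p-1\mid k$. The homotopy groups of $F$ are finite, and their $p$-primary parts depend only on $\Sph_p[\pi]=\Sph_p\times\Sph_p$ \cite{DGM}. So at $p$ the group $\pi_{n+1}F$ is the sum of two copies of the corresponding group for $\pi=1$. The map $\partial$ is computed by first mapping to $K_{n+2}(\ZZ)\oplus K_{n+2}(\ZZ)$.

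The group $K_{n+2}(\FF_2)$ has order $2^{k+1}-1\equiv1\pmod p$. The Mayer--Vietoris sequence of $\ZZ[\pi]=\ZZ\times_{\FF_2}\ZZ$ is exact after inverting $2$ \cite{We}. So $K_{n+2}(\ZZ[\pi])\to K_{n+2}(\ZZ)\oplus K_{n+2}(\ZZ)$ is onto at $p$. Now apply Lemma \ref{lem:Jdies} in each factor.
\end{proof}

\section{Application to pseudoisotopy}

Let $M$ be a compact connected smooth manifold with $\pi_1M=\pi$. By \cite{WJR},
\[
A(M)\simeq\Sigma^\infty_+M\vee Wh(M),\qquad\pi_{n-1}\cP(M)\cong\pi_{n+1}Wh(M).
\]
For an abelian group $B$, let $Wh_1^+(\pi;B)=B\cl/B[1]$, which we identify with the sum of the copies of $B$ indexed by the nontrivial conjugacy classes. The units $1+\alpha g$ of $\Sph[\Omega M]$ define a homomorphism
\[
\theta_M:Wh_1^+(\pi;\pi_n^s)\to\pi_{n-1}\cP(M).
\]
For $n=1$ this is the framing part of the second obstruction of \cite{HW}.

\begin{thm}\label{thm:pseudo}
Every element of $\ker\theta_M$ has coefficients in $J_n$, and for each prime $p$ its $p$-primary part is invariant under $[g]\mapsto[g^p]$. In particular $\theta_M$ is injective in each of the following cases.
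\begin{enumerate}
\item[a)] The integer $n$ is even or $n\equiv5\pmod8$.
\item[b)] No nontrivial conjugacy class is $p$-periodic for a prime $p$ dividing $|J_n|$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $E$ be the quotient of $\Sph\cl$ by the summand of $[1]$. The composition $A(M)\to A(B\pi)\to T_\Sph(E)$ is natural in $M$, and its target is zero when $M$ is a point. So it vanishes on the source of the assembly map, and hence on $\Sigma_+^\infty M$. Thus it factors through $Wh(M)$, and Theorem \ref{thm:kernel} applies.
\end{proof}

For example, let $M=\mathbb{RP}^m$ with $m\ge n+2$. Then $A_{n+1}(M)=A_{n+1}(B\pi)$. By Theorem \ref{thm:pseudo} and Proposition \ref{prop:C2}, the kernel of $\theta_M:\pi_n^s\to\pi_{n-1}\cP(M)$ is exactly the odd torsion in $J_n$.

Now take $n=1$ and assume $\pi_2M=0$, so that $\pi_0\cP(M)=\pi_2Wh(B\pi)$. The fiber sequence defining $F$ gives the Hatcher--Wagoner sequence in Igusa's corrected form \cite{I1}:
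\begin{equation}\label{eq:HW}
0\to Wh_1^+(\pi;\ZZ/2)/\im\chi_1\to\pi_0\cP(M)\to Wh_2(\pi)\to0 .
\end{equation}

If no nontrivial class is $2$-periodic, then $\tr\theta_M=\eta(1+\Phi)$ is an injection into an $\FF_2$-vector space. In that case $\theta_M$ is split injective and we recover the formula $\pi_0\cP(M)\cong Wh_1^+(\pi;\ZZ/2)\oplus Wh_2(\pi)$ of \cite{HW}. In general there is no splitting, even after dividing by $\im\chi_1$.

\begin{thm}\label{thm:nonsplit}
If $\pi_1M=\ZZ/7$ and $\pi_2M=0$, the sequence \eqref{eq:HW} does not split.
\end{thm}

We need a local calculation. Let $\beta\in\pi_2(\Sph;\ZZ/2)$ be a class with Bockstein $\eta$. Let $k$ be a field of characteristic not $2$ and of $2$-cohomological dimension at most $2$. Then $a\mapsto a\beta$ is an isomorphism $k^\times/2\cong K_3(k;\ZZ/2)$, and the Bockstein of $a\beta$ is $\{a,-1\}$ \cite[Ch.~VI]{We}.

Let $\pi=\ZZ/7$ and $O=\ZZ[\zeta_7]$. The ring $O$ has two primes $v,v'$ over $2$. Idempotents lift, so
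\[
\Sph_2[\pi]=\Sph_2\times\Sph_v\times\Sph_{v'},
\]
where $\pi_0\Sph_v$ is the completion $O_v$ and $\pi_1\Sph_v=O_v/2=\FF_8$. Let $k_v$ be the fraction field of $O_v$. The fiber of $K(\Sph_v)\to K(O_v)$ is $1$-connected with $\pi_2=O_v/2$. So it has a boundary map
\[
\partial_v:k_v^\times/2\cong K_3(k_v;\ZZ/2)\cong K_3(O_v;\ZZ/2)\to O_v/2 .
\]

\begin{lem}\label{lem:val}
$\partial_v(a)$ is the valuation of $a$ modulo $2$.
\end{lem}

\begin{proof}
If $a\in O_v^\times=K_1(\Sph_v)$, then $a\beta$ lifts to $K_3(\Sph_v;\ZZ/2)$, so $\partial_v(a)=0$. The units have index $2$ in $k_v^\times/2$. Finally, $1$ is in the image of $\partial_v$ by naturality, since $\chi_1:K_3(\ZZ)\to\ZZ/2$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonsplit}]
Localize at $2$, and write $\widetilde A$, $\widetilde K$, $\widetilde F$ for the fibers of the maps induced by $\pi\to1$. Since $\Sigma^\infty B\pi$ is $2$-locally trivial, $\widetilde A$ is a summand of $Wh(B\pi)$. We have $\pi_2\widetilde F=O/2=\FF_8\times\FF_8$. We will show that $(1,0)$ is in the image of the boundary map from $\pi_3(\widetilde K;\ZZ/2)$, but not in the image of the boundary map from $\pi_3\widetilde K$. Then $\theta_1(1,0)$ is nonzero and divisible by $2$ in $\pi_0\cP(M)$. The first term of \eqref{eq:HW} contains this element and is killed by $2$, so it is not a direct summand.

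By the Mayer--Vietoris sequence of $\ZZ[\pi]=\ZZ\times_{\FF_7}O$, the spectrum $\widetilde K$ is the fiber of $K(O)\to K(\FF_7)$. Apply the localization sequence of $O$, and rigidity at the prime over $7$. They show that the image of $\pi_3(\widetilde K;\ZZ/2)$ in $K_3(\QQ(\zeta_7);\ZZ/2)=\QQ(\zeta_7)^\times/2$ consists of the elements $a$ such that
\begin{enumerate}
\item[(i)] $a$ has even valuation at every odd prime, and
\item[(ii)] $a$ is a square in the completion at the prime over $7$.
\end{enumerate}
By Lemma \ref{lem:val} the boundary of such a class is $(v(a),v'(a))$ modulo $2$.

Put $\varpi=(1+\sqrt{-7})/2$. Then $\varpi\bar\varpi=2$ and $\varpi+\bar\varpi=1$, and we may take $v=(\varpi)$, $v'=(\bar\varpi)$. Modulo $\sqrt{-7}$ both $\varpi$ and $\bar\varpi$ are congruent to the square $4$. So $a=\varpi$ satisfies (i) and (ii) and has boundary $(1,0)$.

Now suppose that $a$ comes from an integral class in $\pi_3\widetilde K$. Then also $\{a,-1\}=0$. Let $a_0$ be the norm of $a$ to $D=\QQ(\sqrt{-7})$. It satisfies (i), (ii) and $\{a_0,-1\}=0$. The extension has degree $3$, so the valuations of $a_0$ over $2$ have the same parities as those of $a$.

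The field $D$ has class number one and units $\pm1$. By (i), $a_0=\pm\varpi^i\bar\varpi^j$ modulo squares. By (ii) the sign is $+$, since $-1$ is not a square modulo $7$. In the completion $\QQ_2$ of $D$ at $\bar\varpi$ we have $\bar\varpi\equiv2$ and $\varpi\equiv3\pmod4$. So the Hilbert symbol $(\varpi,-1)$ is $-1$. Since $(2,-1)=1$, also $(\bar\varpi,-1)=-1$. Thus $1=(a_0,-1)=(-1)^{i+j}$. So $v(a)\equiv v'(a)\pmod 2$, and the boundary is not $(1,0)$.
\end{proof}

\end{document}
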